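# The Lyapunov spectrum of "strange" billiards inside n–simplexes

Claude

*Autonomous unpublished manuscript*

### Abstract

The entropy of the "strange" billiard in an $n$–simplex, computed by Schürmann and Hoffmann, is the sum of $n-2$ Lyapunov exponents. We determine how it is shared among them when $n$ is large. For every profile of comparable rates the exponents, measured in units of $(\log n)/n$, have a limiting distribution, which is given by a variational formula. For equal rates the largest exponent is asymptotic to $4.311\ldots(\log n)/n$ and the smallest to $1/n$.

## 1 Introduction

Let a point move uniformly inside a simplex, and let it leave each face with a velocity which depends only on that face. Such a "strange" billiard describes $n$ containers which are drained at rates $\rho_1,\ldots,\rho_n$ and refilled by one server. Chase, Serrano and Ramadge[1] studied the case $n=3$. Schürmann and Hoffmann[2] found the SRB measure for all $n$ and obtained the entropy

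$$h_\mu=\frac1d\sum_{i=1}^n\rho_i(1-\rho_i)\log\frac{1-\rho_i}{\rho_i},\qquad d=\sum_{i=1}^n\rho_i(1-\rho_i). \tag{1}$$

Later work treats thresholds and finite containers[3][4], and gives conditions for chaos with more general velocities and polyhedra[5].

Eq.(1) is the sum of the Lyapunov exponents $\lambda_1\ge\ldots\ge\lambda_{n-2}$. It measures the growth of volumes, but it does not tell how fast two nearby trajectories separate. To our knowledge the individual exponents have not been determined for $n>3$, even asymptotically. The general question of a limiting distribution of exponents in large systems goes back to Ruelle[6], and Newman[7] answered it for isotropic random matrices.

Here we obtain this distribution for strange billiards. Equivalently, we find the asymptotics of a family of entropies $h(s)$, $s\ge0$, of which eq.(1) is the member $h(0)$. For equal rates we also prove

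$$\lambda_1\sim w\,\frac{\log n}{n},\qquad \lambda_{n-2}\sim\frac1n, \tag{2}$$

where $w=4.311\ldots$ is the root larger than 2 of $w\log(2e/w)=1$. Time is always sent to infinity before $n$.

Several ideas come from other problems. The constant $w$ governs the height of binary search trees[8] and the heuristic "clock model" for the largest exponent of a dilute gas[9]. Products of sparse matrices were compared with paths on trees in [10]. For generic matrices of fixed size, orders of magnitude of eigenvalues are given by optimal assignments[11]. Our matrices are neither generic nor of fixed size, so the main task is to exclude cancellations. For this we adapt the pinning method of Montanari[12], which was applied to ranks of sparse matrices in [13]. The passage to an optimization problem on a tree follows Aldous[14].

In section 2 the linearized dynamics is written as a product of random matrices. In section 3 we reduce the exponents to a combinatorial game and derive the limiting spectrum. Eq.(2) is proved in section 4.

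## 2 Linearized dynamics of "strange" billiards

Let $S_n=\{\vec x\in\mathbb R^n\,|\,x_i\ge0,\ \sum_i x_i=1\}$ with $n\ge3$, let $S_{i,n-1}$ be its face $x_i=0$, and let $\vec\rho$ be an interior point. A trajectory leaves the $i$–th face with velocity $\vec e_i-\vec\rho$. If it hits the $j$–th face next, the Poincaré map is

$$G(\vec x)=\vec x+(\vec e_i-\vec\rho)\,\frac{x_j}{\rho_j}. \tag{3}$$

We use the following facts from [2]. The part of $S_{i,n-1}$ leading to face $j$ is mapped affinely onto $S_{j,n-1}$. The SRB measure is uniform on each face, with weights $\rho_i(1-\rho_i)/d$. Under this measure the successive faces form an ergodic Markov chain with transition probabilities $\rho_j/(1-\rho_i)$, $j\ne i$. Since $DG^m$ depends only on this chain, the exponents $\lambda_j$ exist and are constant almost everywhere.

Whenever $n\to\infty$ we assume that, for fixed $0<r_-\le r_+<\infty$,

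$$r_-\le n\rho_i\le r_+,\qquad \frac1n\sum_{i=1}^n\delta_{n\rho_i}\longrightarrow\nu\quad\text{weakly}. \tag{4}$$

Then $d\to1$, and $r\,\nu(dr)$ is a probability measure. The letter $C$ denotes constants depending only on $r_\pm$.

Let $Z_m(\vec x)$ be the set of points whose first $m+1$ faces are those of $\vec x$. Let $B(\vec x,\delta)$ be the ball of radius $\delta$ in the affine hull of the face of $\vec x$. For $s\ge0$ we put

$$h(s)=-\lim_{m\to\infty}\frac1m\log\frac{\mathrm{vol}\,\big(Z_m(\vec x)\cap B(\vec x,e^{-sm})\big)}{\mathrm{vol}\,B(\vec x,e^{-sm})}. \tag{5}$$

This is the information per collision which is new to an observer who knows the initial point with precision $e^{-sm}$.

By the Borel–Cantelli lemma, $G^m(\vec x)$ has distance at least $m^{-2}$ from the boundary of its face for all large $m$. Hence $Z_m(\vec x)$ lies between the two ellipsoids centered at $\vec x$ which $DG^m$ maps to balls of radii $m^{-2}$ and $2$. Their semi–axes are $e^{-m\lambda_j+o(m)}$. The smaller one is contained in a face, so all $\lambda_j\ge0$. An ellipsoid with semi–axes $\delta_j$ meets a concentric ball of radius $\delta$ in a volume comparable to $\prod_j\min(\delta,\delta_j)$. This gives the following lemma.

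**Lemma 2.1** *All exponents are nonnegative, and almost everywhere*

$$h(s)=\sum_{j=1}^{n-2}(\lambda_j-s)_+ . \tag{6}$$

It is convenient to describe a state by the times $y_l$ at which the containers would run empty. For $i\ne j$ and a complex number $z$ with $|z|=1$, let $A_{ij}(z)$ be the $n\times n$ matrix which changes only the $i$–th coordinate, by

$$y_i\longmapsto y_i+\frac{z\,y_j-y_i}{\rho_i}. \tag{7}$$

Let $A_{ii}(z)$ be the identity. The billiard corresponds to $z=1$, and the other "phases" $z$ serve only as a tool. Let $(\omega_t)_{t\in\mathbb Z}$ be independent symbols with distribution $\vec\rho$, and put

$$A^{(L)}(z)=A_{\omega_L\omega_{L+1}}(z_L)\cdots A_{\omega_1\omega_2}(z_1),\qquad A^{(L)}=A^{(L)}(1,\ldots,1).$$

**Lemma 2.2** *The Lyapunov exponents of $A^{(L)}$ are $d\lambda_1,\ldots,d\lambda_{n-2},0,0$.*

**Proof:** The map $\pi_i(\vec y)=(\rho_l(y_l-y_i))_l$ sends $\mathbb R^n$ onto $\{x_i=0\}$. Its kernel consists of the constant vectors, which $A_{ij}(1)$ fixes. If $G_{ij}$ is the linear map (3), substitution gives $G_{ij}\pi_i=\pi_jA_{ij}(1)$. Further, $G_{ij}$ preserves $\sum_lx_l$, and its restriction to $\sum_lx_l=0$ is $DG$. The product is therefore block triangular with diagonal blocks $1$, $DG$, $1$, and its exponents are those of the blocks. Deleting immediate repetitions from $(\omega_t)$ yields the Markov chain of the faces and keeps a fraction $d$ of the steps. ∎

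As $|\det A_{ij}|=(1-\rho_i)/\rho_i$ for $i\neq j$, the two lemmas show that $h(0)$ equals the entropy (1). We denote the sum of the $k$ largest exponents of $A^{(L)}$ by

$$\Lambda_k=\lim_{L\to\infty}\frac1L\,\mathbb E\log\|\wedge^kA^{(L)}\|=\inf_L\frac1L\,\mathbb E\log\|\wedge^kA^{(L)}\|,\qquad 0\le k\le n. \tag{8}$$

**Lemma 2.3** *Let $c=\max_i\rho_i^{-1}$, $\rho_*=\max_i\rho_i$ and $0<p\le1$. For all phases, and conditionally on any value of $\omega_1$,*

$$\mathbb E\|A^{(L)}(z)\|^p\le nc^p\,e^{(2c^p-1)\rho_*L},\qquad \|A^{(L)}(z)^{-1}\|\le\sqrt n\Big(\frac{1+\rho_*}{1-\rho_*}\Big)^L. \tag{9}$$

**Proof:** Let $\vec y$ be the image of a fixed vector before step $t$. It depends only on $\omega_1,\ldots,\omega_t$. Put $V_t=\sum_l|y_l|^p+(c^p-1)|y_{\omega_t}|^p$. If $\omega_t=i\neq j=\omega_{t+1}$, the new value of $|y_i|^p$ is at most $c^p(|y_i|^p+|y_j|^p)$. Thus in all cases

$$V_{t+1}\le V_t+(2c^p-1)|y_{\omega_{t+1}}|^p,$$

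and $\mathbb EV_{t+1}\le(1+(2c^p-1)\rho_*)\mathbb EV_t$. Summing over the $n$ initial unit vectors gives the first bound. The second follows since $A_{ij}(z)^{-1}$ has norm at most $(1+\rho_i)/(1-\rho_i)$ with respect to the maximum norm. ∎

We may choose $c^p=w/2$, because $c\ge3$. As $w-1=w\log(w/2)$, Jensen's inequality gives for every $n$ and $\vec\rho$

$$d\lambda_1\le w\rho_*\log c. \tag{10}$$

## 3 Determining the spectrum and the entropies

We first recall four standard tools.

(a) If two positive definite matrices have spectra in $[e^{-K},e^K]$ and their difference has rank $q$, then their log–determinants differ by at most $2qK$.

(b) Let $P$ be a polynomial of degree at most one in each of the independent, uniformly distributed phases $z_t$. Then $\mathbb E\log|P|\ge\log|b|$ for every coefficient $b$ of $P$. This follows by iterating Jensen's formula $\mathbb E\log|b+b'z|=\log\max(|b|,|b'|)$.

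(c) A nonnegative flow on a finite acyclic graph is a sum of weighted paths. The paths starting or ending at a vertex can be taken to have total weight equal to the absolute imbalance there. With integer capacities and an integer bound on the total flow, a linear objective has an integer optimal flow[15].

(d) If a function is affine in each of two variables ranging over convex sets, and is continuous in the first, whose range is compact, then the maximum over the first and the infimum over the second may be interchanged[16].

The first two lemmas show that the billiard has hardly more cancellations than a system with random phases. We write $H(\cdot)$ for the logarithm of the Gram determinant of a family of vectors.

**Lemma 3.1** *Let $K\ge1$ be an integer. Let $\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_m$ be complex vectors whose joint Gram matrix has spectrum in $[e^{-K},e^K]$. If $\Pi$ is a uniform random permutation, then for all phases $z_i$*

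$$\mathbb E\,H\big((\alpha_i-z_i\beta_{\Pi i})_{i\le m}\big)\le\mathbb E\,H\big((\alpha_i-\beta_{\Pi i})_{i\le m}\big)+4m+8K^2. \tag{11}$$

**Proof:** In every family below, different members are built from different $\alpha$'s and $\beta$'s. The squared distance of a member from the span of the others therefore lies in $[e^{-K},2e^K]$, and adding or deleting a member changes $H$ by at most $2K$. This settles the case $m\le K$.

Let $m>K$. For $0\le q\le K$ consider the "pinned" family

$$\mathcal F_q=\big((\alpha_i-z_i\beta_{\Pi i})_{i>K},\ \beta_{\Pi1},\ldots,\beta_{\Pi q}\big).$$

Passing from the original family to $\mathcal F_q$ changes $H$ by at most $4K^2$. So it suffices to show that replacing one phase $z_i$, $i>K$, by 1 lowers $K^{-1}\sum_{q<K}\mathbb EH(\mathcal F_q)$ by at most 4.

Let $E_q$ be the span of the other members of $\mathcal F_q$. Let $\alpha,\beta$ be the components of $\alpha_i,\beta_{\Pi i}$ orthogonal to $E_q$. The sine of the angle between them is

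$$s_q=\frac{\mathrm{dist}(\alpha_i,E_q+\mathbb C\beta_{\Pi i})}{\mathrm{dist}(\alpha_i,E_q)}.$$

We have $|\alpha-\beta|\ge s_q\max(|\alpha|,|\beta|)\ge s_q|\alpha-z_i\beta|/2$. Hence $H(\mathcal F_q)$ is lowered by at most $\log4-\log s_q^2$.

Now exchange the values $\Pi i$ and $\Pi(q+1)$. This preserves the law of $\Pi$ and the space $E_q$, and it turns $E_q+\mathbb C\beta_{\Pi i}$ into $E_{q+1}$. Thus

$$-\mathbb E\log s_q^2=g_q-g_{q+1},\qquad g_q=\mathbb E\log\mathrm{dist}^2(\alpha_i,E_q)\in[-K,K].$$

The average over $q<K$ telescopes and is at most 2. Finally $2+\log4<4$. ∎

From now on $L=Mn$, where $M$ is a positive integer and $n$ is large in terms of $M$. The constants $C$ do not depend on $M$.

**Lemma 3.2** *Let the phases $z_t$ be uniform, independent of each other and of the symbols. For every $k$, every decomposable $k$–vector $\xi\ne0$, and conditionally on any value of $\omega_1$,*

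$$\mathbb E\log\|\wedge^kA^{(L)}\xi\|\ge\mathbb E\log\|\wedge^kA^{(L)}(z)\,\xi\|-CL. \tag{12}$$

**Proof:** We cut the steps into consecutive batches with lengths between $n^{1/5}$ and $3n^{1/5}$, and set the phases equal to 1 in one batch after another. It suffices to show that the loss for a batch $s,\ldots,s+m$ is at most $Cm$.

Write the current product as $YT(z)X$, where $T(z)$ belongs to the batch. The matrices $X,Y$ are independent of the phases of the batch and of its inner symbols $\omega_{s+1},\ldots,\omega_{s+m}$. Let the columns of $U$ be an orthonormal basis of the image under $X$ of the plane of $\xi$, and put

$$\Delta=Y^*Y,\qquad\Phi(T)=\log\det(U^*T^*\Delta TU),\qquad K=\log n+\log(\|Y\|+\|Y^{-1}\|).$$

The difference $2\log\|\wedge^k(YTX)\xi\|-\Phi(T)$ does not depend on $T$. So we must bound $\mathbb E[\Phi(T(z))-\Phi(T(1))]$. Lemma 2.3 with $p=1/\log c$ and Markov's inequality give $\mathbb EK^2=O(\log^4n)$ for fixed $M$. Hence $\mathbb EK^2\le m$ for large $n$.

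Two of the symbols $\omega_s,\ldots,\omega_{s+m+1}$ coincide with probability at most $Cm^2/n$. We always have $\|T^{\pm1}\|\le(Cn)^{m+1}$, and $T(z)-T(1)$ has at most $m+1$ nonzero rows. By (a), the two values of $\Phi$ differ by at most $Cm(K+m\log n)$. By the Cauchy–Schwarz inequality, coincidences contribute at most $Cm^3n^{-1/2}\log n=o(m)$.

Suppose now that these symbols are distinct. We condition on everything except the phases of the batch and the order of the inner symbols. This order is uniform on a given set $J$ of size $m$. Each step of the batch reads only coordinates which earlier steps of the batch have not changed. So row $\omega_t$ of $T$ is given by eq.(7) with $j=\omega_{t+1}$, and $\|T\|\le Cn$. By eq.(9) also $\|T^{-1}\|\le Cn$.

Thus $T^*\Delta T$ has spectrum in $[n/R,R/n]$ with $R=e^{CK}$. Put $\Gamma=R^{-1}UU^*+R(1-UU^*)$. The block of $\Gamma+T^*\Delta T$ on the range of $U$ lies between $U^*T^*\Delta TU$ and $1+1/n$ times this matrix. Its Schur complement lies between $R$ and $(1+1/n)R$. Therefore

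$$0\le\log\det(\Gamma+T^*\Delta T)-\Phi(T)-(n-k)\log R\le1. \tag{13}$$

A uniform order of $J$ can be generated from a uniform permutation $\Pi$ of $J$: start each cycle at its largest element, and list the cycles by increasing first element. Let $T_\Pi$ have row $i\in J$ given by eq.(7) with $j=\Pi i$, also when $\Pi i=i$, and with the phase $z_i$ of row $i$ of $T$. Its other rows are those of the identity. The phases $(z_i)_{i\in J}$ are independent of $\Pi$. The number of rows in which $T$ and $T_\Pi$ differ is at most one plus the number of cycles, so its mean is at most $2+\log m$. By (a), replacing $T$ by $T_\Pi$ in the determinant of eq.(13) costs at most $CK^2$ on average.

Consider now the form $Q=x^*\Gamma x+y^*\Delta y$ on the pairs $x,y\in\mathbb C^n$ with $y_i=x_i$ for $i\notin J$. We use the coordinates $x$ and $(y_i)_{i\in J}$. With respect to the dual scalar product, the linear functionals

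$$\alpha_i=\rho_iy_i+(1-\rho_i)x_i,\qquad\beta_i=x_i,\qquad i\in J,$$

have a Gram matrix with spectrum in $[e^{-CK},e^{CK}]$. Replace each coordinate $y_i$ by

$$(y-T_\Pi x)_i=\rho_i^{-1}(\alpha_i-z_i\beta_{\Pi i}).$$

This substitution has determinant one. Afterwards the $x$–block of $Q$ is $\Gamma+T_\Pi^*\Delta T_\Pi$, and the complementary block of $Q^{-1}$ is the Gram matrix of the new coordinates. Jacobi's identity for complementary minors gives

$$\log\det(\Gamma+T_\Pi^*\Delta T_\Pi)=\log\det Q-2\sum_{i\in J}\log\rho_i+H\big((\alpha_i-z_i\beta_{\Pi i})_{i\in J}\big). \tag{14}$$

Neither $Q$ nor $\alpha_i,\beta_i$ depend on $\Pi$ or on the phases of the batch. By lemma 3.1 the conditional loss is at most $C(m+K^2)$, and its mean is at most $Cm$. ∎

Next we introduce a game. Some containers hold one token each, and $I_t$ is the set of occupied containers before step $t$. At step $t$ either nothing moves, or a token jumps from $\omega_{t+1}$ to $\omega_t$. The jump is allowed if the former container is occupied and the latter is free. Step $t$ is *visited* if $\omega_t\in I_{t+1}$. The *score* of a play is the number of visited steps $t\in[1,L]$ with $\omega_t\ne\omega_{t+1}$.

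Let $W_L(I)$ be the best score with $I_1=I$, all symbols being known in advance, and let $W_{L,k}=\max_{|I|=k}W_L(I)$. The function $W_L(I)$ is increasing in $I$. Indeed, a larger set can copy each jump of a smaller one whenever the target is free, and the inclusion is preserved.

**Theorem 3.1** *For $L=Mn$, large $n$ and all $k$,*

$$\frac{\log n}L\min_{|I|=k,\ i}\mathbb E[W_L(I)\,|\,\omega_1=i]-C\ \le\ \Lambda_k\ \le\ \frac{\log n}L\,\mathbb EW_{L,k}+C. \tag{15}$$

**Proof:** Let $e_I$ be the wedge product of the $\vec e_l$, $l\in I$. For $i\ne j$,

$$\wedge^kA_{ij}(z)\,e_I=\begin{cases}(1-\rho_i^{-1})\,e_I&\text{if } i\in I,\\ e_I\pm z\rho_i^{-1}e_{I\cup\{i\}\setminus\{j\}}&\text{if } i\notin I,\ j\in I,\\ e_I&\text{otherwise.}\end{cases}$$

Hence $\wedge^kA^{(L)}(z)e_I$ is a sum over the at most $2^L$ plays starting at $I$. The term of a play contains the product of the phases of its jumps, and its modulus is $n^{\text{score}}$ up to a factor $e^{\pm CL}$. With eq.(8) this gives the upper bound.

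Let $\xi$ be a decomposable unit $k$–vector, and choose $I$ with $|\xi_I|\ge2^{-n/2}$. Let an optimal play from $I$ end at $I'$. The coordinate $I'$ of $\wedge^kA^{(L)}(z)\xi$ is a polynomial as in (b). A play is determined by its final set and its jumps, so each coefficient comes from a single play. Now (b) and lemma 3.2 give

$$\mathbb E\big[\log\|\wedge^kA^{(L)}\xi\|\,\big|\,\omega_1\big]\ge\mathbb E[W_L(I)\,|\,\omega_1]\log n-CL.$$

We apply this to successive blocks of $L$ steps, conditioning each time on the symbols up to the first one of the block. The lower bound follows. ∎

To evaluate the game we follow the individual tokens. Put

$$\sigma_1(t)=\min\{s>t\,|\,\omega_s=\omega_t\},\qquad\sigma_2(t)=\sigma_1(t)-1,\qquad a_t=\frac{\sigma_1(t)-t}n.$$

A token which visits $t$ next visits $\sigma_1(t)$ if it stays and $\sigma_2(t)$ if it jumps. We draw the arcs $t\to\sigma_1(t)$ and $t\to\sigma_2(t)$, omitting loops. A *crossing* is a directed path $t_0<\ldots<t_q$ with $t_0\le0<t_1$ and $t_{q-1}\le L<t_q$. Here $t_0$ is the last occurrence of the initial container before step 1. Plays with $k$ tokens correspond to $k$ crossings without a common vertex $\le L$.

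Almost surely $\sigma_1$ and $\sigma_2$ are bijections of $\mathbb Z$. So the free group $F$ on two generators $\sigma_1,\sigma_2$ acts on $\mathbb Z$, and each $t$ has an environment

$$\mathbf a^t=(a_{g(t)})_{g\in F}\in\Omega=(0,\infty)^F.$$

With the shifts $(\theta_i\mathbf a)_g=a_{g\sigma_i}$ we have $\mathbf a^{\sigma_i(t)}=\theta_i\mathbf a^t$.

We define a probability measure on $\Omega$, with expectation $\mathbb E_\nu$, as follows. Each coset $\{\sigma_1^jg\,|\,j\in\mathbb Z\}$ receives an independent rate with distribution $r\,\nu(dr)$. Given the rates, the coordinates are independent and exponentially distributed with the rates of their cosets. For equal $\rho_i$ they are simply independent exponentials of mean one. Both shifts preserve this measure. The coordinate at the identity is denoted by $a$, and $\mathbb E_\nu a=1$. We call a function on $\Omega$ *local* if it is bounded, continuous and depends on finitely many coordinates.

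**Lemma 3.3** *For fixed $M$ and local $f$, the averages $L^{-1}\sum_{t=1}^Lf(\mathbf a^t)$ converge in mean to $\mathbb E_\nu f$ as $n\to\infty$. The same holds for the function $af$.*

**Proof:** The group $F$ is also freely generated by $\sigma_1$ and $\sigma_0=\sigma_1\sigma_2^{-1}$, where $\sigma_0(t)=t+1$. Fix a ball in the corresponding Cayley tree, and reveal the times $g(t)$ and their symbols one edge at a time. At every stage we know the symbols at boundedly many times, and we know that boundedly many intervals avoid one of these symbols. Given this, the other symbols are independent, and each value $i$ which is not excluded has probability $\rho_i(1+O(1/n))$.

The following therefore holds inductively with probability $1-o(1)$. An edge $\sigma_0^{\pm1}$ leads to a new time and a new container $i$, and $n\rho_i$ has the limiting law $r\,\nu(dr)$. The length of an edge $\sigma_1^{\pm1}$, divided by $n$, is asymptotically exponential with the rate of the current container. In particular such an edge ends farther than any fixed distance from the times met before.

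This is the rule defining $\mathbb E_\nu$. The same exploration from two roots whose distance tends to infinity gives two independent copies. So the mean of the average converges and its variance tends to zero. The factor $a$ may be included since the $a_t$ have uniformly exponential tails. ∎

Below, $\epsilon$ denotes any *negligible* quantity. By this we mean that $\lim_{M\to\infty}\limsup_{n\to\infty}\mathbb E|\epsilon|=0$, uniformly in $k$ and the initial data. For example, the fraction of steps with $\omega_t=\omega_{t+1}$ is negligible, so scores may be replaced by numbers of visited steps.

Consider a family of weighted directed paths with total weight $N$. Let the *load* $\ell_t$ be the weight leaving $t$, and suppose $\ell_t\le1$ for all $t\le L$. For $2/n\le\eta\le1$ a path has at most $3M/\eta$ vertices in $[1,L]$ with $a_t>\eta$. Therefore

$$\frac1L\sum_{t=1}^L\ell_t\le\frac{3N}{\eta n}+\frac1L\,\#\{1\le t\le L\,|\,a_t\le\eta\}. \tag{16}$$

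The last term has mean at most $r_+\eta$. Thus the average load is negligible whenever $N/n$ is.

If all the paths are crossings, we also have

$$\frac1L\sum_{t=1}^La_t\ell_t=\frac Nn+\epsilon. \tag{17}$$

To see this, put $b_s=\sum_{t\le s<\sigma_1(t)}a_t$. This sum has one term for each container, and $\mathbb Eb_s\le2n/r_-$. An arc from $t$ has length $na_t$ or $na_t-1$. Adding the lengths along the crossings gives $|\sum_{t=1}^La_t\ell_t-NM|\le b_0+b_L+M$, which proves eq.(17).

**Lemma 3.4** *Let $L_0=\lceil\sqrt M\rceil n$ and $L'=L_0+L$. For every set $I$ of size $k$,*

$$\frac1{L'}\,\mathbb E[W_{L'}(I)\,|\,\omega_1]\ge\frac1L\,\mathbb EW_{L,k}-\epsilon. \tag{18}$$

**Proof:** Let $I^*$ be an optimal initial set of size $k$ for the last $L$ steps. It is independent of $\omega_1,\ldots,\omega_{L_0}$. At each even step $t<L_0$ we jump if this brings a token from outside $I^*$ to a free place in $I^*$.

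The number $D_t$ of tokens outside $I^*$ equals the number of free places in $I^*$. The pairs $(\omega_t,\omega_{t+1})$ with even $t$ are independent. So at these steps $D_t$ drops by one with conditional probability at least $(r_-D_t/n)^2$. Its final value $D$ thus satisfies

$$(L_0/2-1)\,r_-^2\,\mathbb E(D/n)^2\le n,$$

and $D/n$ is negligible. We delete from the optimal play the $D$ tokens whose starting places have remained free. By eq.(16) the loss per step is negligible. Monotonicity of $W$ and $L'/L\to1$ complete the proof. ∎

For $\gamma\ge0$ we now define

$$\psi(\gamma)=\inf_{u\ \text{local}}\ \mathbb E_\nu\Big[\,1-\gamma a-u+\max(u\circ\theta_1,\,u\circ\theta_2)\Big]_+ . \tag{19}$$

**Lemma 3.5** *For every $\gamma\ge0$,*

$$\max_{0\le k\le n}\Big(\frac1L\,\mathbb EW_{L,k}-\gamma\,\frac kn\Big)=\psi(\gamma)+\epsilon. \tag{20}$$

**Proof:** Let $u$ be local and let $\phi$ be the integrand in eq.(19), which is local as well. Along every arc $t\to t'$,

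$$1\le\phi(\mathbf a^t)+\gamma a_t+u(\mathbf a^t)-u(\mathbf a^{t'}).$$

We sum over the visited steps of an optimal play. The terms with $u$ telescope along each crossing. Using $\phi\ge0$ and eq.(17) we obtain

$$\frac{W_{L,k}}L\le\frac1L\sum_{t=1}^L\phi(\mathbf a^t)+\gamma\,\frac kn+\frac{2\|u\|_\infty}M+\epsilon.$$

Lemma 3.3 and the infimum over $u$ give the upper bound.

For the lower bound we write eq.(19) as

$$\psi(\gamma)=\inf_u\max_{f_1,f_2}\ \sum_{i=1,2}\mathbb E_\nu\big[f_i\,(1-\gamma a-u+u\circ\theta_i)\big].$$

Here $f_1,f_2\ge0$ are measurable and $f=f_1+f_2\le1$. These pairs form a convex weak–$*$ compact set, so (d) applies. Local functions are dense in $L^1$, and hence the infimum over $u$ is $-\infty$ unless the first of the following equations holds. There is therefore a pair with

$$f=f_1\circ\theta_1^{-1}+f_2\circ\theta_2^{-1},\qquad\mathbb E_\nu f-\gamma\,\mathbb E_\nu[af]=\psi(\gamma). \tag{21}$$

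Approximate $f_1,f_2$ within $M^{-2}$ in $L^2$ by local functions $f_1',f_2'\ge0$ with $f_1'+f_2'\le1$. Put the flow $f_i'(\mathbf a^t)$ on each arc $t\to\sigma_i(t)$ with $t\le L$ and $\sigma_i(t)\ge1$. The omitted loops do not affect any balance. By eq.(21) and lemma 3.3, the absolute imbalances in $[1,L]$ have a sum with mean at most $(CM^{-2}+o(1))L=(C/M+o(1))n$.

We decompose the flow by (c) and discard the paths with an endpoint in $[1,L]$. By eq.(16) their average load is negligible. There remains a weighted family of crossings with $\ell_t\le(f_1'+f_2')(\mathbf a^t)\le1$. By lemma 3.3 and eq.(17),

$$\frac1L\sum_{t=1}^L\ell_t\ge\mathbb E_\nu f-\epsilon,\qquad\frac Nn\le\mathbb E_\nu[af]+\epsilon.$$

By the integrality in (c), some play with at most $\lceil N\rceil$ tokens visits at least $\sum_{t=1}^L\ell_t$ steps. We add or remove tokens to obtain exactly $k=\lfloor n\,\mathbb E_\nu[af]\rfloor\le n$ of them. Adding costs nothing, and the cost of removing is negligible by eq.(16). Now eq.(21) gives the lower bound. ∎

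We arrive at the main result.

**Theorem 3.2** *Let the rates satisfy eq.(4), and let $\psi$ be given by eq.(19). As $n\to\infty$, the empirical distribution of the numbers $n\lambda_j/\log n$, $j=1,\ldots,n-2$, converges weakly to a probability measure $\kappa$. For every $\gamma\ge0$,*

$$\lim_{n\to\infty}\frac1{\log n}\,h\Big(\gamma\,\frac{\log n}n\Big)=\int(x-\gamma)_+\,\kappa(dx)=\psi(\gamma). \tag{22}$$

*The measure $\kappa$ has mean one, is supported in $[0,wr_+]$, and satisfies $\kappa([0,\gamma])\le2e^{-r_-/(2\gamma)}$ for $\gamma>0$.*

**Proof:** We use the upper bound of theorem 3.1 with $L$, and the lower bound with $L'$ together with lemma 3.4. This gives $\Lambda_k/\log n=\mathbb EW_{L,k}/L+\epsilon$ uniformly in $k$. By lemmas 2.2 and 3.5,

$$\frac1n\sum_{j=1}^{n-2}\Big(\frac{nd\lambda_j}{\log n}-\gamma\Big)_+=\max_k\Big(\frac{\Lambda_k}{\log n}-\gamma\,\frac kn\Big)=\psi(\gamma)+\epsilon.$$

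The left side does not depend on $M$, so it converges to $\psi(\gamma)$. We have $d\to1$, and by eq.(10) the scaled exponents lie in $[0,wr_++o(1)]$. Every limit point of their distributions thus satisfies the second equality in eq.(22). This determines it, since $\kappa((\gamma,\infty))$ is minus the right derivative of $\psi$. The first equality follows from lemma 2.1.

By eq.(1) we have $h(0)\sim\log n$, so the mean is one. The choice $u=0$ in eq.(19) then gives

$$\int(\gamma-x)_+\,\kappa(dx)=\psi(\gamma)-1+\gamma\le\mathbb E_\nu(\gamma a-1)_+\le\gamma\,e^{-r_-/\gamma}.$$

Applying this with $2\gamma$ in place of $\gamma$ proves the last claim. ∎

In particular $\kappa$ has no atom at zero, so $(\log n)/n$ is the true scale of a typical exponent.

## 4 Determining the extreme exponents

In this section $\rho_i=1/n$ for all $i$. The trajectory then leaves each face of the regular simplex perpendicularly.

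**Theorem 4.1** *For every $n\ge3$ we have $\lambda_1\le w\log n/(n-1)$. Moreover $n\lambda_1/\log n\to w$, and $w$ is the largest point of the support of $\kappa$.*

**Proof:** The inequality is eq.(10). By theorem 3.2 it remains to show that $\psi(\gamma)>0$ for $\gamma<w$.

Consider a population, started by one particle, in which each particle splits at rate one into two particles of the next generation. Let $D_M$ be the highest generation present at time $M$. By the first birth theorem for branching processes, $D_M/M\to w$ almost surely[17][8]. Given a small $\delta>0$, we fix $M$ such that $D_M\ge(w-\delta)M$ with probability greater than $1-\delta$.

Let $R_i(t)$ be the set of containers which a lone token starting at $i$ can occupy before step $t$. At step $t$ the symbol $\omega_t$ is added to this set if $\omega_{t+1}\in R_i(t)$. We condition on $\omega_1$ and take distinct $i,j\ne\omega_1$. The union $R=R_i\cup R_j$ obeys the same rule. Hence $\mathbb E|R(t+1)|^2\le(1+3/n)\,\mathbb E|R(t)|^2$, and $\mathbb E|R(t)|^2\le4e^{3M}$ for $t\le L$.

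We have $\omega_1\notin R(1)$, and for $t\ge2$ the relation $\omega_t\in R(t)$ implies $\omega_t\in R(t-1)$. Therefore

$$\mathbb P\big(\omega_t,\omega_{t+1}\in R(t)\text{ for some }t\le L\big)\le\frac{8Me^{3M}}n. \tag{23}$$

Outside this event $R_i$ and $R_j$ stay disjoint. Moreover, each occurrence of a container of $R_i$ then offers two continuations in different containers, and both score one point. Each container occurs with probability $1/n$ per step. So $W_L(\{i\})$ converges in distribution to $D_M$.

Choose $\alpha>0$ with $8Me^{3M}\alpha<\delta$, and let $|I|=k=\lfloor\alpha n\rfloor$. Delete $\omega_1$ from $I$, and call a remaining token isolated if its set $R_i$ meets that of no other. By eq.(23) each token is isolated with probability at least $1-\delta$. The isolated tokens can all play optimally at the same time. For large $n$ this gives

$$\mathbb E[W_L(I)\,|\,\omega_1]\ge(k-1)(1-2\delta)(w-\delta)M.$$

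Theorems 3.1 and 3.2 now yield $\psi(\gamma)\ge\alpha\,[(1-2\delta)(w-\delta)-\gamma]$, which is positive for small $\delta$. ∎

Since its mean is one, $\kappa$ is not concentrated at a point.

The smallest exponent lies on another scale. The inverse branches of $G$ are orthogonal projections, as in the randomized Kaczmarz method. The mean square estimate for that method[18] gives $\liminf n\lambda_{n-2}\ge1/2$. The true value is twice as large.

**Theorem 4.2** *As $n\to\infty$, $n\lambda_{n-2}\to1$.*

**Proof:** On the space $\sum_lx_l=0$ let $P_i$ set $x_i$ to zero and add $x_i/(n-1)$ to every other coordinate. This is the orthogonal projection onto the tangent space of face $i$, and it inverts $DG$. By transposition, $\|(DG^m)^{-1}\|$ is the norm of the product of the $P_i$, applied in the order in which the faces are hit.

Give each container an independent Poisson clock of rate one, and apply $P_i$ when clock $i$ rings. Repetitions have no effect, and the other rings occur at rate $n-1$. The product $P^{(t)}$ up to time $t$ therefore satisfies

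$$\lim_{t\to\infty}\frac1t\,\mathbb E\log\|P^{(t)}\|=-(n-1)\lambda_{n-2}. \tag{24}$$

For the lower bound let $1<p\le2$. We use the inequality $|s+t|^p\le|s|^p+p|s|^{p-1}\mathrm{sgn}(s)\,t+2|t|^p$ to obtain

$$\sum_i\|P_i\vec x\|_p^p=\sum_i\sum_{j\ne i}\Big|x_j+\frac{x_i}{n-1}\Big|^p\le\big(n-1+2(n-1)^{1-p}\big)\|\vec x\|_p^p.$$

The linear terms have been dropped, since their sum is $-p\|\vec x\|_p^p/(n-1)$. Thus $\mathbb E\|P^{(t)}\vec x\|_p^p$ decays at a rate of at least $1-2(n-1)^{1-p}$. Jensen's inequality gives $\liminf n\lambda_{n-2}\ge1/p$, and we let $p\to1$.

For the upper bound we work modulo constant vectors, with the norm $\mathrm{osc}\,\vec y=\max_ly_l-\min_ly_l$. Then $P_i$ replaces $y_i$ by the mean of the other coordinates. We start from a vector with $\mathrm{osc}\,\vec y=1$ in which some coordinate equals the mean $\bar y$. The latter property holds at all later times. Put $\tau=\log n-7\log\log n$ and $\eta=(\log n)^{-5}$. We claim that, uniformly in the starting vector,

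$$\mathbb P\Big(\mathrm{osc}\,\vec y(\tau)<\frac1{8n}\Big)=O(\eta). \tag{25}$$

Choose $i$ with $|y_i-\bar y|\ge1/2$ at time zero, and let $s$ be the first ring of clock $i$. Let $t_1<t_2<\ldots$ be the last rings in $[0,\tau]$ of the other clocks. With probability $1-O(\eta)$ the following three statements hold.

1. The mean stays within $1/4$ of its initial value up to time $\tau$. This follows from Doob's inequality, as it is a martingale with variance at most $n\tau/(n-1)^2$.
2. Every interval of length $\eta$ in $[0,\tau]$ contains some $t_q$. Indeed, the last rings are independent and have density at least $e^{-\tau}=(\log n)^7/n$.
3. We have $\eta<s<\tau-\eta$, and clock $i$ is silent in $(s,s+\eta]$.

In this case $y_i$ changes at time $s$ by an amount $\delta$ with $|\delta|\ge1/4$, and $t_{q-1}<s<t_q\le s+\eta$ for some $q\ge2$. Let $\vec y\,'$ be the evolution which ignores clock $i$, and let $v_j$ be the value it writes at time $t_j$. During $[s,t_q]$ the vector $(\vec y-\vec y\,')/\delta$ is nonnegative and has $i$–th entry 1. So the value which $\vec y$ writes at $t_q$ differs from $v_q$ by at least $1/(4n)$.

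This value and $v_1,\ldots,v_{q-1}$ are coordinates of $\vec y(\tau)$. If $\mathrm{osc}\,\vec y(\tau)<1/(8n)$, then $q$ must be the first index with $|v_q-v_1|\ge1/(8n)$. That index is determined by the other clocks. The time $s$ is independent of them and has density at most one, so it falls into $[t_q-\eta,t_q]$ with probability at most $\eta$. This proves eq.(25).

It remains to control the exceptional event. The oscillation drops only when the clock of the unique largest or unique smallest coordinate $y_l$ rings. If $y_j=\bar y$, then $y_l-y_j=\sum_{h\ne l}(y_j-y_h)$, so it drops by a factor of at most $n$. The number of such rings up to time $\tau$ is dominated by a Poisson variable of mean $2\tau$. By the Cauchy–Schwarz inequality,

$$\mathbb E\log\mathrm{osc}\,\vec y(\tau)\ge-\log(8n)-O(\tau\sqrt\eta\,\log n)=-(1+o(1))\,\tau.$$

Iterating over intervals of length $\tau$ and using eq.(24), we get $\limsup n\lambda_{n-2}\le1$. ∎

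## 5 Summary and outlook

We have resolved the entropy of [2] into its Lyapunov exponents for large $n$. After cancellations were excluded, the partial sums of the exponents became optimal scores of a token game. This gave the limiting spectrum and the entropies $h(s)$ for every profile of rates satisfying eq.(4). Even for equal rates the expansion is far from isotropic: the largest exponent is asymptotically $4.311\ldots$ times the average, while the smallest is below the average by a factor $\log n$.

The results concern the leading order in $n$. We have no closed form for the infimum (19), and the extreme exponents were determined only for equal rates. It would be interesting to treat rates of different orders of magnitude, and containers of finite size[3][4], where the sequence of faces need not be a Markov chain.
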